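# Two time scales and an exactly constant fluctuation-dissipation ratio in a three-dimensional lattice glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a three-dimensional lattice gas with nearest-neighbour steric interactions and activated dynamics, and solve its aging after a quench in chemical potential. As the waiting time diverges, the plot of response against correlation converges uniformly to two straight lines. The fluctuation-dissipation ratio of the slow time scale can be given any value between 0 and 1. It does not depend on temperature or on the local observable, and it equals the Parisi parameter of the equilibrium overlap distribution.

---

Mean field (MF) theory makes a sharp prediction for the aging of structural glasses [1]. After a quench, the correlation $C(t,t_w)$ and the response $R(t,t_w)$ obey

$$
T R(t,t_w)=X\,\frac{\partial C(t,t_w)}{\partial t_w},\tag{1}
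$$

and the fluctuation-dissipation ratio $X$ takes only two values. While $C$ decays to a plateau, $X=1$ and the fluctuation-dissipation theorem (FDT) holds. During the much slower decay from the plateau, $X$ is a constant below 1, and $T/X$ acts as an effective temperature [2]. Franz, Mézard, Parisi and Peliti argued that in a short-range system which is stable against weak random perturbations, $X$ is the cumulative distribution of the equilibrium overlap [3]. A constant $X$ would then be the parameter $x$ of one-step replica symmetry breaking.

It is much less clear that this picture can survive in finite dimensions, where relaxation is activated. Ricci-Tersenghi, Stariolo and Arenzon [4] simulated the three-dimensional frustrated Ising lattice gas (FILG). They found two straight lines, with $X=0.64(3)$ independent of temperature, but expected activation to restore $X=1$ at longer waiting times. Their plot later turned out not to match the equilibrium overlap distribution, and the mismatch was traced to holding the density fixed after $t_w$. With the density left free, statics and dynamics agreed, but the data could not distinguish a straight aging branch from a curved one [5].

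In this letter we prove the whole scenario, in the limit $t_w\to\infty$ at fixed temperature, for a generalization of the FILG with specially constructed disorder. The proof says nothing about the FILG with uniform parameters.

Each site of the cubic lattice is empty ($n_i=0$) or holds a particle ($n_i=1$) with one of finitely many orientations $\sigma_i$. The Hamiltonian is

$$
H=\sum_{\langle ij\rangle}J_{ij}\,n_in_j\,\Phi_{ij}(\sigma_i,\sigma_j)-\sum_i\mu_i n_i ,\tag{2}
$$

where $J_{ij}\ge0$ and $\Phi_{ij}\in\{0,1\}$ marks the incompatible pairs of orientations. The FILG has two orientations and $\Phi_{ij}=(1-\varepsilon_{ij}\sigma_i\sigma_j)/2$. Each orientation also has a temperature-independent phase-space volume $\psi_i(\sigma)$, so the Gibbs weight is $e^{-\beta H}\prod_{n_i=1}\psi_i(\sigma_i)$.

An empty site adsorbs a particle with orientation $\sigma$ at rate $\nu_i\psi_i(\sigma)e^{-\beta V}$, where $V$ is the interaction energy of the new particle. A particle desorbs at rate $\nu_ie^{-\beta\mu_i}$. These rates satisfy detailed balance. Unless stated otherwise, $\psi_i=\nu_i=1$.

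The sample is built from nested units $U_k$ of level $k\ge k_0$. A unit has a *root* site, whose particle shows an outer face $\alpha\in\{1,\dots,Q_k\}$ with $Q_k=2^{k^2}$. A chain of sites, the *wire*, is attached to this face. Wire sites have $Q_k$ orientations and $\mu=k^4$. Every bond of the wire, including those at its two ends, costs $J=k^4$ when the two faces it joins differ.

- A unit of level $k_0$ contains a *cell*. This is a root with $Q_{k_0}$ orientations and $\mu=k_0^4$, together with a fixed box of *gas* sites. The parameters of the gas sites, including their couplings to the root, are bounded but otherwise arbitrary. They are independent and identically distributed from cell to cell. The box may, for instance, be a cube of the FILG.
- A unit of level $k>k_0$ contains two units of level $k-1$. Its root, a *junction*, has orientations $y=(\alpha,\alpha_1,\alpha_2)$. The faces $\alpha_1,\alpha_2\in\{1,\dots,Q_{k-1}\}$ touch the wire ends of the two subunits.

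The volumes $\psi(y)$ of a level-$k$ junction are independent positive stable variables of index $x\in(0,1)$, clipped to $[e^{-k^3},e^{k^3}]$. Each junction also has an independent barrier $E$, uniform in $I_k=[k^9+k^8,\,k^9+2k^8]$. If $E^+$ is the barrier of its parent junction, we set

$$
\nu=e^{-\beta E},\qquad \mu=E^+-(k+1)^6-E .\tag{3}
$$

(For the top junction, $E^+$ is drawn separately.) A junction is thus filled on the time scale $e^{\beta E}$, and can empty again only shortly before its parent is filled.

The units fit in the cubic lattice as an H-tree. Suppose $U_{k-1}$ occupies a cuboid and its wire ends on one face. Reflect the cuboid in the adjacent lattice plane, and put the junction in that plane, between the two wire ends. Run the new wire straight within the plane, along the next coordinate axis in cyclic order, and end it in one added layer. Unused sites do not interact and are ignored. Every three levels each side grows from $L$ to $2L+3$. Hence the gas sites have positive density, while the density of level-$k$ roots and wires decays geometrically. In particular $J_{ij}$, $\mu_i$ and the logarithm of the number of orientations have finite moments of all orders.

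The lattice is empty at $t=0$, and the chemical potentials are kept fixed afterwards. As in Ref. [4], we study

$$
C(t,t_w)=\frac1{N\rho}\sum_i\overline{\langle n_i(t)n_i(t_w)\rangle},\qquad
\kappa(t,t_w)=\frac1{N\rho}\sum_i\overline{\frac{\partial\langle n_i(t)\rangle}{\partial h_i}}\bigg|_{h=0}.\tag{4}
$$

The sums run over the $N$ gas sites, $\rho$ is their density at $t_w$, and $h_i$ is added to $\mu_i$ from $t_w$ on. The bar is the disorder average, and the limit of an infinite sample is taken first. By Eq. (1), $X$ is minus the slope of $T\kappa$ against $C$.

More generally, let $f$ be any function of the gas sites of one cell, with $|f|\le1$. The perturbation $-hf$ multiplies each rate by $e^{\beta h\Delta f/2}$, where $\Delta f$ is the change of $f$ in the move. We write $C_f$ and $\chi_f$ for the unnormalized correlation and integrated response. From now on the bar includes the average over the position of $f$.

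Several short-range models are known to show parts of the scenario. The zero-temperature Ising chain has an exact limiting plot, which is curved [6]. Plaquette models give piecewise linear plots with slopes nearly independent of temperature [7,8]. Their statics is trivial, however, the plots describe stages that precede equilibration, and the slopes depend on the observable [8]. In trap models $X$ also depends on the observable and on the transition rates [9]. We know of no published derivation, for a short-range model, of a constant ratio that persists as $t_w\to\infty$ and equals a nontrivial Parisi parameter.

Two earlier ideas enter our construction. One is that an aging system resembles a finite equilibrated system whose size grows with time [10]. The other is the solvability of directed polymers with stable weights [11,12], whose lines of descent merge with a probability of order $1/\ln Q$ per step when there are $Q$ sites [13].

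Our main result is the following. Fix $x\in(0,1)$ and bounds on the size and parameters of a cell, and take $k_0$ large enough. For every $0<T\le1$ there are numbers $q_0\le q_1$ such that, uniformly in $t\ge t_w$,

$$
T\kappa(t,t_w)=O\big((\ln t_w)^{-1/9}\big)+
\begin{cases}
1-C, & C\ge q_1,\\[2pt]
1-q_1+x\,(q_1-C), & C\le q_1 .
\end{cases}\tag{5}
$$

The plateau $q_1$ is approached on a time scale that does not grow with $t_w$. For $t\ge2t_w$, with the same error,

$$
C=q_0+(q_1-q_0)\,G,\qquad
G=\prod_j\left(1-\frac{|I_j\cap[T\ln t_w,\,T\ln t]|}{|I_j|}\right).\tag{6}
$$

Since $G$ decreases continuously from 1 to 0, the whole aging branch is traced. The same numbers describe equilibrium, where the averaged distribution of the density overlap $q=(N\rho)^{-1}\sum_i n_in_i'$ converges to

$$
P(q)=x\,\delta(q-q_0)+(1-x)\,\delta(q-q_1).\tag{7}
$$

Every observable $f$ has a plot of the form (5), with its own plateaus and the same slope $x$. We give below a cell for which $q_1>q_0$ at all $T\le1$.

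The proof has two static steps, (A) and (B), and four dynamic steps, (C)–(F). A quantity is *negligible* at level $k$ if it is $O(e^{-ck^2})$ for some $c>0$. Distances between probability laws are in total variation. We write $\pi_k$ for the Gibbs measure of an isolated unit $U_k$. In (A) and (B) the constants depend only on $x$, once $k_0$ is large. Later they may also depend on $T$ and on the cell.

**(A)** *A wire transmits the face of its root.* Let $Z(\alpha)$ be the partition function of $U_k$ without its wire, with the root occupied and showing $\alpha$. Let $\langle\cdot\rangle_\alpha$ be the corresponding Gibbs average, and $Z_\emptyset$ the partition function with the root empty. The clipping of $\psi$, and the bounds on a cell, give

$$
Z(\alpha)/Z(\alpha')\le e^{2\beta k^3},\qquad Z_\emptyset/Z(\alpha)\le e^{\beta k^3-\beta k^4}.
$$

For the second bound, note that any configuration below a junction is compatible, at no cost, with some orientation of outer face $\alpha$.

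Now attach the wire, of length $L\le2^k$, and either impose a face at its far end or leave that end free. Call a costly bond, an empty wire site or an empty root a *defect*. Each defect costs a factor $e^{-\beta k^4}$ and frees at most one face. Relative to the defect-free weight, the configurations with defects therefore weigh at most

$$
e^{3\beta k^3}\left[(1+Q_ke^{-\beta k^4})^{2L+2}-1\right],
$$

which is negligible. Hence, up to a negligible relative error,

$$
Z(\alpha)\propto\sum_{\alpha_1,\alpha_2}\psi(\alpha,\alpha_1,\alpha_2)\,Z'(\alpha_1)\,Z''(\alpha_2),\tag{8}
$$

where primes denote the two subunits. The terms of the sum give the law of $(\alpha_1,\alpha_2)$ under $\langle\cdot\rangle_\alpha$. Given this pair, the subunits are independent, with laws $\langle\cdot\rangle'_{\alpha_1}$ and $\langle\cdot\rangle''_{\alpha_2}$. Under $\pi_k$ the root is occupied and $\alpha$ has law proportional to $Z(\alpha)$, again up to negligible errors.

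**(B)** *Equilibrium overlaps.* Put $p(\alpha)=Z(\alpha)^x/\sum_{\alpha'}Z(\alpha')^x$. Draw the disorder of $U_k$, and then two replicas in one of two ways. In an experiment of *type 1*, one face $\alpha$ is drawn from $p$, and both replicas are drawn from $\langle\cdot\rangle_\alpha$. In an experiment of *type 0*, each replica gets its own independent face. Let $\omega$ be the spatial average over $U_k$ of the product of the values of $f$ in the two replicas.

We show that in type $s$ the variable $\omega$ converges in probability to a constant $a_s$, with mean $a_s+O(1/k)$. We also show that, for a constant $b$ and all $l>k$,

$$
\overline{\pi_k(f^2)}=b,\qquad
\overline{\pi_k(f)^2}=(1-x)a_1+xa_0,\qquad
\overline{\pi_k(f)\pi_l(f)}=a_0,\tag{9}
$$

all up to $O(1/k)$.

The probability that any $\psi$ of the junction is clipped is $O(Q_k^3e^{-xk^3})$, which is negligible. An unclipped $\psi$ is the sum of the points of a Poisson process of intensity $xu^{-x-1}du$. Multiplying the points by $r$ multiplies the intensity by $r^x$.

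Multiply the points of $\psi(\alpha,\alpha_1,\alpha_2)$ by $[p'(\alpha_1)p''(\alpha_2)]^{1/x}$, which is proportional to $Z'(\alpha_1)Z''(\alpha_2)$, and pool them over $(\alpha_1,\alpha_2)$. For each $\alpha$ this gives an independent Poisson process with the original intensity. Its points carry independent marks $(\alpha_1,\alpha_2)$ of law $p'\otimes p''$. The positions of the points are independent of the marks and of the disorder in the subunits.

By Eq. (8), $Z(\alpha)$ is proportional to the sum $W_\alpha$ of these points. A replica with face $\alpha$ chooses a point $u$ with probability $u/W_\alpha$ and inherits its mark. Consequently:

- two replicas that choose the same point produce independent experiments of type 1 in the two subunits;
- two replicas that choose different points produce independent experiments of type 0.

Let $Y_\alpha=\sum(u/W_\alpha)^2$, the sum running over the points of $\alpha$. The probabilities that type 0 turns into type 1, and type 1 into type 0, are at most

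$$
\lambda=\overline{\sum_\alpha p(\alpha)^2},\qquad
\lambda'=\overline{\sum_\alpha p(\alpha)(1-Y_\alpha)} .
$$

Both are $O(1/\ln Q_k)=O(k^{-2})$. To see this, write $Q=Q_k$ and $\xi_\alpha=W_\alpha^x$. The tail probability of $\xi_\alpha$ at $v\ge1$ is of order $1/v$. Truncating at $\sqrt Q$ and using Chebyshev's inequality gives $\sum_\alpha\xi_\alpha\ge A=cQ\ln Q$, except with probability $O(Q^{-1/2})$. Apart from that exceptional probability,

$$
\lambda\le Q\,\overline{\min(1,\xi^2/A^2)}=O(Q/A),\qquad
\lambda'\le (Q/A)\,\overline{\xi(1-Y)} .
$$

If $\widetilde W$ is $W$ without its largest point, then $1-Y\le2\widetilde W/W$, so $\xi(1-Y)\le2\widetilde W^x$. This has a finite mean. Indeed, the points are $e_n^{-1/x}$, where $e_n$ is a sum of $n$ unit exponential variables. Each $e_n^{-1}$ with $n\ge2$ has a finite mean, and so does $\sum_{n>1+1/x}e_n^{-1/x}$.

Thus, except with probability $O(k^{-2})$, $\omega$ is the average of two independent copies of the same variable at level $k-1$. Its mean changes by $O(k^{-2})$ per level, and its variance obeys $v_k\le v_{k-1}/2+O(k^{-2})$. This proves the convergence to $a_s$. The Cauchy–Schwarz inequality gives $a_1\ge a_0$.

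A single replica always passes a face of law $p$ to each subunit. This gives the first formula in (9).

Under $\pi_k$ a replica chooses among the points of all faces together. The normalized weights are Poisson–Dirichlet, and two replicas choose the same point with mean probability $1-x$ [14]. This gives the second formula in (9). For $f=n_i$ it also gives Eq. (7), with $q_s=a_s/b$.

For the third formula, average over the disorder outside $U_k$. The replica drawn from $\pi_l$ then enters $U_k$ with a face of law $p$. It shares this face with the replica drawn from $\pi_k$ with probability at most $\overline{\max p}\le\sqrt\lambda=O(1/k)$. Otherwise the experiment is of type 0.

These formulas for the means also hold conditionally on the barriers of levels $k$ and above. Such barriers do not affect $p$ or $\langle\cdot\rangle_\alpha$ at lower levels, and the recursion holds whatever their values.

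Here is a cell with $q_1>q_0$. Take two gas sites next to the root, each with one orientation, $\mu=1$ and $J=2$. Let the first be incompatible with odd faces and the second with even faces. Then $p$ is uniform at level $k_0$, and the two types of experiment differ there by $\frac14\tanh^2(\beta/2)>0.05$. The higher levels change this by $O(1/k_0)$, uniformly in $T\le1$.

**(C)** *Mixing.* Freeze any set of sites in an isolated $U_k$. Let $r$ be the smallest desorption rate of an unfrozen junction, or 1 if there is none. Then, with or without the field, the other sites come within $e^{-k^6}$ of their conditional equilibrium in a time $r^{-1}e^{O(k^5)}$, from any initial state.

We use the usual comparison of Dirichlet forms [15]. Deleting a bond changes Gibbs weights and rates by at most a factor $e^{\beta J}$, and hence the spectral gap by at most $e^{3\beta J}$. The gap of independent systems is the smallest of their gaps. The gap of an isolated site is at least its desorption rate.

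Deleting the three bonds of the root costs $e^{O(k^4)}$ and separates the root, the wire and the two subunits. The wire is reduced to single sites in $O(k)$ rounds of bisection, at total cost $e^{O(k^5)}$. By induction the gap is at least $re^{-O(k^5)}$. The smallest Gibbs probability satisfies $\ln(1/\pi_{\min})\le e^{O(k)}$, and the claim follows from the bound $\pi_{\min}^{-1/2}e^{-{\rm gap}\cdot t}$ on the distance to equilibrium.

**(D)** *Adsorption samples equilibrium.* Consider an isolated $U_k$ whose junction has barrier $E$, and put $\theta=e^{\beta(E-k^6/2)}$. Suppose the junction is empty at time $s$ and the field is constant from then on. Whatever the rest of the configuration, the law at any $t\ge s+\theta$ is, up to a negligible error,

$$
e^{-\gamma(t-s)}\,\pi_k^\emptyset+\big(1-e^{-\gamma(t-s)}\big)\,\pi_k .\tag{10}
$$

Here $\pi_k^\emptyset$ is $\pi_k$ conditioned on an empty junction, and both measures include the field. The rate is $\gamma=e^{-\beta E+O(k^4)}$, and the field changes $\ln\gamma$ by $O(h)$.

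To prove this, let the junction make *attempts* at the constant rate $\Gamma=\nu\sum_y\psi(y)=e^{-\beta E+O(k^3)}$. An attempt proposes $y$ with probability proportional to $\psi(y)$, and is accepted with probability $e^{-\beta V}\ge e^{-3\beta k^4}$. Put $\gamma=\nu\sum_y\psi(y)\,\pi_k^\emptyset(e^{-\beta V})$, which has the stated properties.

While the junction is empty, the other sites mix in a time $e^{\beta(E-k^6)+O(k^5)}\ll\theta$, by Eq. (3) and (C). Within a time $k^2/\gamma$ the expected number of attempts is $e^{O(k^4)}$, whereas $\Gamma\theta=e^{-\beta k^6/2+O(k^3)}$. So, except with negligible probability, these attempts are more than $\theta$ away from each other and from $s$ and $t$. They then meet independent samples of $\pi_k^\emptyset$, and so does an observation at $t$ if none has succeeded.

Successes therefore occur at rate $\gamma$, and the first comes within $k^2/\gamma$ except with probability $e^{-k^2}$. Just after it, the configuration has weight proportional to $\pi_k^\emptyset\,\psi(y)e^{-\beta V}$. This is exactly $\pi_k$ conditioned on an occupied junction. By (A) it is negligibly far from $\pi_k$, which is stationary. This proves Eq. (10).

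**(E)** *Linear response follows from finite-field estimates.* Put $\tau_k=e^{\beta k^9}$, and say that $t$ is in *stage* $k$ if $\tau_k\le t<\tau_{k+1}$. Let $F(h)=\langle f(t)\rangle$ in a given sample, with the field switched on at any $t_w\le t$. For $t$ in stage $k$ and small real $h$,

$$
F(h)=F(0)+hF'(0)+e^{O(k)}O(h^2)+\text{negligible}.\tag{11}
$$

We first reduce to a finite system. The parent of the unit $U_{2k}$ containing $f$ makes an attempt before $t$ with probability at most $P=t\,e^{-\beta(2k)^9}$, and $Pt$ is negligible. If there is no attempt, $U_{2k}$ evolves in isolation. Isolating it thus changes $F$ by $O(P)$.

The derivative $F'(0)$ is the mean of $f(t)$ times the $h$-derivative of the logarithm of the path probability. That derivative is a martingale of variance $O(t)$. By the Cauchy–Schwarz inequality, isolation changes $F'(0)$ by $O(\sqrt{Pt})$, which is negligible. The same estimate at higher levels shows that the infinite-sample limit in Eq. (4) exists.

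For the isolated unit, let $h$ be complex with $|\beta h|\le1/10$, and let $\mathcal L_h$ be the generator. Write $w$ for the unperturbed rates and use the scalar product of the unperturbed Gibbs measure $\pi$. Detailed balance gives

$$
-(\varphi,e^{\beta hf}\mathcal L_h\varphi)=\sum_{\{\eta,\eta'\}}\pi(\eta)\,w(\eta,\eta')\,e^{\beta h[f(\eta)+f(\eta')]/2}\,|\varphi(\eta)-\varphi(\eta')|^2,
$$

where the sum is over pairs of configurations. For $|\arg z|\le3\pi/4$, all terms of $(\varphi,e^{\beta hf}(z-\mathcal L_h)\varphi)$ lie in a sector of opening at most $3\pi/4+1/5<\pi$. Its modulus is therefore at least $c|z|\,\|\varphi\|^2$, so $\|(z-\mathcal L_h)^{-1}\|=O(1/|z|)$. The contour integral for the semigroup then bounds $\|e^{s\mathcal L_h}\|$ by a constant for all $s\ge0$.

Hence $|F(h)|\le M=O(\pi_{\min}^{-1/2})$ on the disc, with $\ln M\le e^{O(k)}$. On the disc of half the radius, $F$ differs by at most 1 from its Taylor polynomial of degree $n=\lceil\log_2M\rceil$. For real $h$ we have $|F|\le1$, so there the polynomial is bounded by 2. Markov's inequality for polynomials bounds its second derivative by $O(n^4)$. Cauchy's estimate bounds that of the remainder by a constant near $h=0$. This proves Eq. (11).

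The argument applies equally to any smaller isolated unit with any initial law, and equilibrium averages obviously satisfy Eq. (11). Now take $h=e^{-c'k^2}$ with $c'>0$ small. If two such functions differ negligibly for all small real $h$, then so do their derivatives at $h=0$. Likewise, if $|F(h)-F(0)|\le O(h)+\text{negligible}$, then $F'(0)=O(1)$.

**(F)** *The response is bounded, uniformly in the disorder and in both large times.* Let $z_j$ be the level-$j$ junction above $f$, with parameters $E_j$ and $\theta_j$. Let $t$ be in stage $k$. Here and below we discard events of negligible probability. Then $z_{k+1}$ makes no attempt before $t$. If $t\ge2\theta_k$, put $j=k$. Otherwise $z_k$ makes no attempt either, and we put $j=k-1$. In both cases $U_j$ is isolated and $t\ge2\theta_j$.

If $t_w<\theta_j$, then $z_j$ is empty at $t_w$, and Eq. (10) applies with $s=t_w$. That law depends on $h$ only by $O(h)$, uniformly in $t$.

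If $t_w\ge\theta_j$, Eq. (10) with $s=0$ shows that the law at $t_w$ is a mixture of $\pi_j$ and $\pi_j^\emptyset$. The first is within $O(h)$ of the perturbed stationary law. For the second, Eq. (10) applies again if $t-t_w\ge\theta_j$. If $t-t_w<\theta_j$, then $z_j$ stays empty, and $\pi_j^\emptyset$ is within $O(h)$ of the law that is stationary under this constraint.

In all cases $|F(h)-F(0)|\le O(h)+\text{negligible}$, and (E) gives $F'(0)=O(1)$.

We can now derive the plot. Call a time $t$ in stage $k$ *regular* if $|T\ln t-E_k|>2k^6$. This fails with probability $O(k^{-2})$. For regular $t$, let $\ell(t)$ be the highest level $j$ with $E_j<T\ln t$. By (D), the unit $U_{\ell(t)}$ is in equilibrium at time $t$, and its parent has made no attempt. By Eq. (3), the desorption rate of its root, multiplied by $t$, is negligible.

Let $t_w$ be in stage $k$. By (F), the samples in which $t_w$ or $t$ is irregular contribute $O(k^{-2})$ to $C_f$ and $\chi_f$. The other samples fall into two cases, distinguished by barriers of levels $k$ and above.

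*First case: $\ell(t)=\ell(t_w)=\ell$.* This has probability $G+O(k^{-2})$. The isolated unit $U_\ell$ is in equilibrium at $t_w$. By (E), the FDT holds up to a negligible error:

$$
TF'(0)=\pi_\ell(f^2)-g(t-t_w).
$$

Here $g$ is the equilibrium autocorrelation of $f$, which is nonincreasing by reversibility.

The root keeps its orientation $y$ between the two times. So $g(t-t_w)$ is at least the Gibbs mean of $\pi_\ell(f|y)^2$, up to a negligible error. By (B), the disorder average of this mean is that of a type-1 experiment, $a_1+O(1/k)$.

For the converse, take $j\le k-1$. During a time $\tau_j$ the junction $z_{j-1}$ remains occupied, while the sites below it equilibrate, by (C). Hence $g(\tau_j)$ has average $a_1+O(1/j)$. Let $\bar g$ be the average of $g(t-t_w)$, conditional on the first case. We have shown that

$$
\bar g\ge a_1-O(1/k)\ \text{ always},\qquad
\bar g\le a_1+O(1/j)\ \text{ if } t-t_w\ge\tau_j .\tag{12}
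$$

*Second case: $l=\ell(t)>\ell(t_w)=\ell$.* The junction $z_l$ is empty at $t_w$. By (D) with $s=t_w$, the state at $t$ is a fresh sample of $\pi_l$ in the presence of the field, independent of the state at $t_w$. The error is negligible at level $l$, as (E) requires. Therefore

$$
\langle f(t)f(t_w)\rangle=\pi_\ell(f)\,\pi_l(f),\qquad TF'(0)=\pi_l(f^2)-\pi_l(f)^2 .
$$

Combining the two cases with Eq. (9), we obtain, up to $O(1/k)$,

$$
C_f=G\bar g+(1-G)a_0,\qquad
b-C_f-T\chi_f=(1-x)(1-G)(a_1-a_0).\tag{13}
$$

If $t-t_w\ge\tau_{k-1}$, then $\bar g=a_1+O(1/k)$ by Eq. (12), so $a_1-C_f=(1-G)(a_1-a_0)+O(1/k)$. If $t-t_w<\tau_{k-1}$, then $t\le2t_w$, so $G=1-O(k^{-8})$ and $C_f\ge a_1-O(1/k)$. In both regimes

$$
T\chi_f=b-C_f-(1-x)\max(a_1-C_f,\,0)+O(1/k).\tag{14}
$$

For $f=n_i$, the constant $b>0$ is the limiting density, and $\rho=b+O(1/k)$. Since $k\simeq(T\ln t_w)^{1/9}$, Eqs. (13) and (14) give Eqs. (5) and (6). Equation (12) at fixed $j$ gives the statement about the plateau. This completes the proof.

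The result is stable in the sense needed in Ref. [3]. Adding a random chemical potential $\epsilon\zeta_i$, with $\zeta_i=\pm1$, to all gas sites only changes the cell, so $x$ is unchanged. The constants $a_0$, $a_1$ and $b$ are continuous in $\epsilon$, being uniform limits of continuous functions.

Suppose this finite field is switched on at $t_w$, as in a simulation. By (D), the state at late regular times is the perturbed $\pi_l$. Since $\zeta_i$ is independent of the other fields,

$$
\overline{\zeta_i\,\pi_l(n_i)}=\beta\epsilon\,\overline{\pi_l(n_i)[1-\pi_l(n_i)]}+O(\epsilon^2),
$$

uniformly in $l$. Let $t\to\infty$ first and $\epsilon\to0$ afterwards, and normalize by the limiting density. Equation (9) then gives $T\kappa\to1-q_1+x(q_1-q_0)$. The endpoint of the line (5) is thus the same in both orders of limits.

Activation does not restore the FDT here, although every slow step is activated and every finite unit eventually equilibrates. Each new level replaces the frozen state by an equilibrium sample of a larger unit. This lowers the correlation by $q_1-q_0$, but raises $T\kappa$ by only $x(q_1-q_0)$. By Eq. (6), the decay takes an interval of order $(\ln t_w)^{8/9}$ in $\ln t$. The convergence in Eq. (5) is uniform, so the slope is the same whether the plot is traced by varying $t$ or $t_w$.

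Temperature changes $q_0$ and $q_1$ but not $X$, so the aging branches at different temperatures are parallel, as observed in Ref. [4]. The reason is that the volumes $\psi$ are entropic. Suppose instead that each $\psi$ is, before clipping, the partition function of internal energy levels with Poisson density proportional to $e^{E/T_c}$. It is then stable with index $T/T_c$ for $T<T_c$, and Eq. (5) gives the MF law $X=T/T_c$. This suggests that a temperature-independent ratio signals states selected by entropy, which we have proved only for the present family.

In summary, a three-dimensional lattice gas with nearest-neighbour interactions and detailed balance can age forever with two time scales and a constant fluctuation-dissipation ratio. The ratio is independent of temperature and of the observable, and equals the equilibrium Parisi parameter. The construction relies on hierarchical disorder, on unbounded couplings, barriers and orientation numbers, and on the relation (3) between successive barriers. Whether the uniform FILG behaves in the same way is not settled by this work.

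---

[1] L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[2] L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[3] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[4] F. Ricci-Tersenghi, D. A. Stariolo and J. J. Arenzon, Phys. Rev. Lett. **84**, 4473 (2000).

[5] A. de Candia and A. Coniglio, Comment on Ref. [4], Phys. Rev. Lett. **86**, 4716 (2001); F. Ricci-Tersenghi, G. Parisi, D. A. Stariolo and J. J. Arenzon, Reply, cond-mat/0103450.

[6] C. Godrèche and J. M. Luck, J. Phys. A **33**, 1151 (2000); E. Lippiello and M. Zannetti, Phys. Rev. E **61**, 3369 (2000).

[7] A. Buhot and J. P. Garrahan, cond-mat/0111035.

[8] R. L. Jack, L. Berthier and J. P. Garrahan, cond-mat/0609257.

[9] S. Fielding and P. Sollich, Phys. Rev. Lett. **88**, 050603 (2002); F. Ritort, cond-mat/0303445.

[10] A. Barrat and L. Berthier, Phys. Rev. Lett. **87**, 087204 (2001); M. Baity-Jesi et al., arXiv:1610.01418.

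[11] É. Brunet and B. Derrida, Phys. Rev. E **70**, 016106 (2004).

[12] F. Comets, G. Moreno and A. F. Ramírez, arXiv:1707.01588.

[13] É. Brunet, B. Derrida, A. H. Mueller and S. Munier, cond-mat/0603160; A. Cortines, arXiv:1406.1432.

[14] D. Ruelle, Commun. Math. Phys. **108**, 225 (1987).

[15] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987).
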